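\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SD}{\mathrm{SD}}

\title{The Equivalence of Noisy Leakage and Random Probing\\ over Every Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circuits protected against side-channel attacks are usually analyzed in the random probing model, while real devices are better described by the noisy leakage model of Prouff and Rivain (Eurocrypt'13). Duc, Dziembowski, and Faust (Eurocrypt'14) reduced noisy leakage to random probing, losing a factor equal to the size of the field. Brian, Dziembowski, and Faust (Eurocrypt'24) proposed a compiler to remove this factor, but B\'eguinot and Masure (TCHES'25) found that the intermediate model it uses does not capture all noisy leakage, which reopened the problem. We settle it. We give a compiler with constant overhead and no leak-free gates such that, over every finite field, $\delta$-noisy leakage from the compiled circuit can be simulated perfectly from random probes of the original circuit at rate $O(\delta)$. This holds even when each gate leaks a joint function of its operands, and, with larger constants, when $\delta$ bounds mutual information instead of statistical distance. The proof covers the correlated events on which the noise fails by independent events whose probabilities do not depend on the data.
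\end{abstract}

\section{Introduction}

A device that computes on a secret also gives off physical signals, such as its power consumption, that are correlated with the values it handles. The standard defense is \emph{masking}: each value is split into random shares, and the computation is carried out on the shares \cite{ISW03}. The hope is that noisy measurements of the shares say almost nothing about the secret. To make this precise, we model the device as an arithmetic circuit over a field $\F$ with $q$ elements, and each measurement as a randomized function of the following kind.

\begin{definition}[Noisy Leakage \cite{PR13,DDF14}]
A randomized function $f$ on a finite set $\mathcal X$ is \emph{$\delta$-noisy} if
\[
\SD\big((U,f(U)),\,(U',f(U))\big)\leq\delta,
\]
where $U,U'$ are independent and uniform on $\mathcal X$, and $\SD$ is statistical distance.
\end{definition}

In \emph{$\delta$-noisy wire leakage}, the adversary sees a $\delta$-noisy function of the value on every wire. In \emph{$\delta$-noisy gate leakage}, it sees a $\delta$-noisy function of the tuple of operands of every gate. The functions may all be different. They are fixed before the execution and use independent coins. We would like $\delta$ to be a constant, since it is a property of the hardware. The field is dictated by the algorithm being protected, and it can be large: $q$ is $256$ for AES and about $2^{23}$ for the signature scheme ML-DSA.

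Noisy leakage is difficult to analyze directly, so most constructions are proved secure in the simpler \emph{random probing} model. In \emph{$p$-wire probing}, each wire is revealed independently with probability $p$. In \emph{$p$-gate probing}, the operands of each gate are revealed independently with probability $p$. Many compilers tolerate a constant probing rate \cite{Ajt11,AIS18,BCPRT20,BRTV21}. What connects them to noisy leakage is the following result.

\begin{theorem}[Reduction to Random Probing \cite{DDF14}]\label{thm:ddf}
For every circuit over a field with $q$ elements, $\delta$-noisy wire leakage can be simulated perfectly from $q\delta$-wire probing.
\end{theorem}

Theorem \ref{thm:ddf} says nothing unless $\delta<1/q$. If the noise is measured by a bound $\eta$ on the mutual information $I(U;f(U))$, as is common in the evaluation of devices, then Pinsker's inequality gives a probing rate of order $q\sqrt{\eta}$. Duc, Faust, and Standaert \cite{DFSt15} conjectured that, for masked implementations, both the factor $q$ and the square root are artifacts of the proof.

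Several approaches avoid the factor $q$ by adding an assumption. Dziembowski, Faust, and Sk\'orski \cite{DFSk15} and Masure and Standaert \cite{MS23} analyze particular schemes that use leak-free components to refresh their shares. Other reductions replace statistical distance by a more demanding measure of noise \cite{PGMP19,BCGR24}.

The closest work to ours is that of Brian, Dziembowski, and Faust \cite{BDF24}. They gave a generic compiler that turns security against random probing into security against \emph{average} random probing, with a quadratic loss in the rate and no dependence on $q$. Since \cite{DFSk15} reduces noisy leakage to average random probing, this appeared to remove the field size altogether. However, B\'eguinot and Masure \cite{BM25} showed that the two papers define average random probing differently, and that noisy leakage does not reduce tightly to the version in \cite{BDF24} without a further assumption, for instance that the leakage is deterministic. They concluded that a reduction with no loss in the field size remains unproven.

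More recently, B\'eguinot, Brian, and Masure \cite{BBM26} gave a security proof for masking that works directly with noisy leakage and bypasses random probing. New compilers have also appeared for the different setting in which larger components leak a bounded amount of information \cite{DF26,Kaz26}. To our knowledge, the question of the reduction has stayed open: can \emph{every} circuit that is secure against random probing be made secure against noisy leakage, at a cost that does not depend on the field?

\subsection{Our Results}

We answer this question with a compiler $W$ that splits each value into two shares. An execution of $W(C)$ encodes an execution of $C$. Below, ``simulated'' means that the distribution of the leakage is reproduced exactly, whichever execution of $C$ is encoded (Definition \ref{def:sim}). Our first result compares the two models at the level of gates.

\begin{theorem}[Field-Independent Reduction]\label{thm:gate}
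There is a linear-time compiler $W$ such that, for every finite field $\F$ and every circuit $C$ over $\F$, the circuit $W(C)$ has at most $58|C|$ gates, and every $\delta$-noisy gate leakage on $W(C)$ can be simulated from $124\delta$-gate probing on $C$.
\end{theorem}

Conversely, $p$-gate probing is itself a $p$-noisy gate leakage. So the two models are equivalent, up to absolute constant factors in the rate and in the size of the circuit. Theorem \ref{thm:gate} also covers $\delta$-noisy wire leakage, which is a special case of $2\delta$-noisy gate leakage.

Most known constructions are analyzed against probing of wires. One gate can reveal two wires, so passing from gates to wires costs a square root. We recover this loss by applying the same compiler again. Write $W^j$ for $j$ successive applications of $W$.

\begin{theorem}[Linear Reduction to Wire Probing]\label{thm:wire}
For every finite field, every circuit $C$ over it, and every $j\geq1$, every $\delta$-noisy gate leakage on $W^j(C)$ can be simulated from $\rho_j$-gate probing on $C$, and from $2\sqrt{\rho_j}$-wire probing on $C$, where
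\[
\rho_j=\frac{1}{457}\,(56668\,\delta)^{2^{j-1}}.
\]
In particular:
\begin{enumerate}
\item Every $\delta$-noisy gate leakage on $W^2(C)$ can be simulated from $5400\delta$-wire probing on $C$.
\item Every gate leakage on $W^3(C)$ whose functions satisfy $I(U;f(U))\leq\eta$ nats can be simulated from $2^{28}\eta$-wire probing on $C$.
\end{enumerate}
\end{theorem}

Thus a constant overhead removes both the field size and the square root. It matters that the simulation is perfect. An error at each gate would add up over the circuit, whereas here a circuit with security error $\epsilon$ keeps the same $\epsilon$, regardless of its size.

Unlike Theorem \ref{thm:ddf}, our theorems change the circuit. An elementary example, which we include for completeness, shows that some change is needed even when every wire is already uniformly distributed.

\begin{proposition}\label{prop:necessary}
Let $\delta,p,\epsilon\in(0,1)$ and $q\geq\lceil4/\delta\rceil$. There is a circuit with an encoder such that every wire is uniform on $\F$ for every secret, the circuit is $\epsilon$-secure against $p$-wire probing, and some $\delta$-noisy wire leakage always reveals the secret.
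\end{proposition}

The plan of compiling a given circuit to remove the field size is due to \cite{BDF24}. Our proof starts from the decomposition of a single noisy function in \cite{DFSk15}, and the step from Theorem \ref{thm:gate} to Theorem \ref{thm:wire} is an instance of the expansion technique of \cite{AIS18}. The new ingredient is the decoupling argument of Section \ref{sec:sim}.

\paragraph{Application.}
Take any compiler that is secure against wire probing at a constant rate $p$, such as that of \cite{BCPRT20}. Following it with $W^2$ gives a compiler that tolerates noisy gate leakage with $\delta=p/5400$, and it has the same error and the same asymptotic size. The same will be true of any future construction in the random probing model. We have not optimized the constants, and the resulting circuits are too large for practical use. As in \cite{AIS18,BCPRT20}, inputs are encoded and outputs are decoded outside the leaking circuit. We treat a single execution with non-adaptive leakage.

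\section{Technical Preliminaries}

We write $(a)_+=\max\{a,0\}$, and $\mu(B)=|B|/|\mathcal X|$ for the density of a subset $B$ of a finite set $\mathcal X$. A probing rate greater than $1$ is read as $1$. A \emph{uniform sharing} of $x\in\F$ is a uniformly random pair $(x_1,x_2)$ with $x_1+x_2=x$. We will often enlarge an event so that it has a prescribed probability.

\begin{fact}[Padding]\label{fact:pad}
If $\Pr[E]\leq s\leq1$, then there is an event $E'\supseteq E$ with $\Pr[E']=s$, obtained as the union of $E$ with the outcome ``heads'' of an independent biased coin. If $s<1$, the original experiment has the same distribution given that $E'$ fails as it has given that $E$ fails.
\end{fact}

\paragraph{Circuits.}
A circuit is an acyclic network of gates in which every wire leaves one gate and enters one gate. The gates are:
\begin{itemize}
\item \emph{input} and \emph{random} gates, with one outgoing wire, and \emph{output} gates, with one incoming wire;
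\item \emph{affine} gates $x\mapsto ax+b$, for fixed $a,b\in\F$ with $a\neq0$;
\item \emph{copy} gates $x\mapsto(x,x)$;
\item \emph{addition}, \emph{subtraction}, and \emph{multiplication} gates, with two incoming wires and one outgoing wire.
\end{itemize}
Random gates produce independent uniform elements of $\F$. A constant $c$ can be computed as $(r-r)+c$ from a fresh random $r$, which does not affect security against probing. The size $|C|$ is the number of gates.

The \emph{operand} $X_u$ of a gate $u$ is the value or pair of values on its incoming wires. For an input or random gate it is the value on the outgoing wire. So $X_u$ lies in $\F$ or $\F^2$ and determines the values on all wires at $u$, of which there are at most three. A \emph{transcript} is the list of all wire values in a possible execution.

\paragraph{Leakage and security.}
A \emph{leakage} is a randomized function of the transcript. A gate leakage has the form $(f_u(X_u))_u$. Probing reveals which wires or gates were probed, together with their values. A $\delta$-noisy wire leakage becomes a $2\delta$-noisy gate leakage when each wire is assigned to the gate that it enters, because statistical distance is subadditive over products.

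An \emph{encoder} is a randomized map from secrets to inputs of the circuit. A circuit with an encoder is \emph{$\epsilon$-secure} against a leakage if there is one distribution that is within statistical distance $\epsilon$ of the leakage for every secret.

\paragraph{Simulation.}
The circuit $W(C)$ will receive independent uniform sharings of the inputs of $C$. Lemma \ref{lem:structure} shows that its transcript decodes to a correctly distributed transcript $v$ of $C$. Since $v$ includes the inputs, the distribution of the execution of $W(C)$ given $v$ depends only on $v$. By induction the same holds for $W^j(C)$.

\begin{definition}\label{def:sim}
Let $j\geq0$. A leakage $L$ on $W^j(C)$ \emph{can be simulated from} a leakage $L'$ on $C$ if there is a randomized map $T$ such that, for every transcript $v$ of $C$, the distribution of $T(L'(v))$ equals the distribution of $L$ given that the execution decodes to $v$.
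\end{definition}

Simulations compose. They also transfer security: if $C$ is $\epsilon$-secure against $L'$, then $W^j(C)$ is $\epsilon$-secure against $L$, because applying $T$ cannot increase statistical distance. The map $T$ may depend on $C$ and on the leakage functions, and it need not be efficient.

\section{Construction of the Compiler}\label{sec:construction}

Given $C$, first insert two identity gates, which we call \emph{relays}, in series on every wire. To keep the levels apart, we refer to the gates and wires of this subdivided circuit as \emph{nodes} and \emph{edges}. The \emph{cluster} of a gate $g$ of $C$ consists of $g$ and the relays adjacent to it. The clusters partition the nodes. The purpose of the relays is the following observation.

\begin{fact}\label{fact:relay}
The operand of $g$ determines the operand of every node that belongs to the cluster of $g$ or is adjacent to that cluster.
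\end{fact}

Indeed, each such node other than $g$ is a relay on a wire at $g$. We now replace every node by a \emph{block} and every edge by a \emph{link}.

\begin{definition}[Blocks]
The block of a node receives a pair of shares for each incoming edge, written $(x_1,x_2)$ and $(y_1,y_2)$. For each outgoing edge it produces a list of \emph{terms}, as follows.
\begin{center}
\begin{tabular}{l|l|l}
Node & Gates of the block & Terms\\ \hline
input or random & $2$ gates of that type & their two values\\
output & $2$ output gates & none\\
$ax+b$ & $2$ affine gates & $ax_1+b,\ ax_2$\\
copy & $2$ copy gates & $x_1,\ x_2$ on each edge\\
$x\pm y$ & $2$ gates of that type & $x_1\pm y_1,\ x_2\pm y_2$\\
$xy$ & $4$ copy and $4$ multiplication gates & $x_1y_1,\ x_1y_2,\ x_2y_1,\ x_2y_2$
\end{tabular}
\end{center}
The \emph{state} $Z_h$ of a node $h$ consists of the pairs of shares that it receives. For an input or random node, it is the pair that the node produces.
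\end{definition}

\begin{definition}[Links]
The link of an edge receives terms $t=(t_1,\ldots,t_m)$, where $m\in\{2,4\}$. It draws independent uniform $r_1,\ldots,r_m$ and forms the $m\times2$ matrix $M$ whose $i$th row is $(r_i,\,t_i-r_i)$. Each row uses three \emph{row gates}: a random gate, a copy gate, and a subtraction gate. The link then sums each column with $m-1$ addition gates, called \emph{column gates}, and passes the two sums $z=(z_1,z_2)$ to the next block.
\end{definition}

This completes the description of $W(C)$. The operand of a row gate is a function of its row, and the operand of a column gate is a function of its column. The next lemma says that, even when we know both ends of a link, a row depends on only one end and a column depends on only the other.

\begin{lemma}\label{lem:link}
Given $t$, the output $z$ of a link is a uniform sharing of $\sum_it_i$. Given both $t$ and $z$:
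\begin{enumerate}
\item column $j$ is uniform among the vectors in $\F^m$ with sum $z_j$;
\item row $i$ is a uniform sharing of $t_i$;
\item row $i$ and column $j$ can be sampled jointly from $t_i$ and $z_j$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $t$, either column is uniform on $\F^m$, so its sum is uniform, and $z_1+z_2=\sum_it_i$. Conditioning further on $z$ is the same as conditioning on $z_j$, which gives (1). Since $m\geq2$, each entry of the column is still uniform, which gives (2). For (3), sample the column by (1) and complete row $i$ so that it has sum $t_i$.
\end{proof}

We decode an execution of $W(C)$ by assigning to each edge the sum of its terms.

\begin{lemma}\label{lem:structure}
If $W(C)$ is run on independent uniform sharings of an input $x$, then it decodes to a transcript $v$ that is distributed as in an execution of $C$ on $x$. Given $v$:
\begin{enumerate}
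\item The states $Z_h$ are independent. Each consists of independent uniform sharings of the entries of the operand of $h$.
\item Given all the states, the matrices of the links are independent. Each has its conditional distribution given its own $t$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
First reveal the sum of the two values in the block of each random node. These sums are independent and uniform. The terms of each block sum to the result of its node, and each link preserves the sum. So the decoded values are those of $C$ on $x$, with the revealed sums as its randomness.

Given these sums, the states of the input and random nodes are independent uniform sharings. Now run the links in topological order. By Lemma \ref{lem:link}, whatever has happened earlier, the output $z_e$ of the link of edge $e$ is a uniform sharing of its value $v_e$. That link therefore contributes the factor $\Pr[z_e\mid v_e]\cdot\Pr[M_e\mid t_e,z_e]$ to the probability of the execution. Collecting the factors gives
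\[
\prod_h\Pr[Z_h\mid v]\cdot\prod_e\Pr[M_e\mid t_e,z_e],
\]
which proves both claims.
\end{proof}

We next assign every gate of $W(C)$ to a node. The \emph{region} of $h$ consists of its block, the row gates of its outgoing links, and the column gates of its incoming links. Let $R_g$ be the union of the regions in the cluster of $g$. Put $\kappa_u=2$ if $u$ is a subtraction gate in a link that leaves a multiplication node, and $\kappa_u=1$ otherwise.

\begin{lemma}\label{lem:count}
A cluster has at most four regions, and their sizes are at most $24,14,10,10$ respectively. Moreover $\sum_{u\in R_g}\kappa_u\leq62$. For every gate $u$ of $W(C)$, every set $B$ of possible operands, and every $v$,
\[
\Pr[X_u\in B\mid v]\leq\kappa_u\,\mu(B).
\]
\end{lemma}

\begin{proof}
A link with $m$ terms has $3m$ row gates and $2(m-1)$ column gates, and $m=4$ only when it leaves a multiplication node. So the region of a multiplication node has $8+12+4=24$ gates. That of a copy node has $2+12+2=16$, and that of any other gate of $C$ has at most $2+6+4=12$. The region of a relay has $2+6+2=10$ gates, or $14$ if the relay directly follows a multiplication node. Hence $|R_g|\leq58$, and at most four gates of $R_g$ have $\kappa_u=2$.

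Now condition on $v$. The operand of a gate in a block is one share, or one share from each of two independent sharings, so it is uniform. Given the terms of a link, the entries of one column are independent and uniform, so the operand of a column gate is uniform on $\F^2$. The random and copy gates of row $i$ have the uniform operand $r_i$. The subtraction gate has operand $(t_i,r_i)$, with $r_i$ uniform and independent of $t_i$. Every term is uniform except for a product of two independent uniform elements, and such a product takes each value with probability at most $2/q$.
\end{proof}

In particular $|W(C)|\leq58|C|$.

\section{Simulation of Noisy Leakage}\label{sec:sim}

We begin by putting each noisy function into a canonical form: it outputs a default value, unless its argument falls in a small random set. This is the decomposition behind the reduction to average probing in \cite{DFSk15}. It splits a distribution into a common part and an excess, as is also done in the simulation of differentially private algorithms by randomized response \cite{KOV15,MV16}. We include the short proof.

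\begin{lemma}\label{lem:canonical}
For every $\delta$-noisy $f$ on $\mathcal X$ there are a random pair $\omega=(y^*,B)$, with $B\subseteq\mathcal X$ and $\E[\mu(B)]\leq\delta$, and a randomized function $f'$ with the following property. For every $x$, the value that equals $y^*$ if $x\notin B$, and an independent sample of $f'(x)$ if $x\in B$, is distributed as $f(x)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the distribution of $f(U)$, and let $k_x$ be the density of $f(x)$ with respect to $\nu$. Put $d_x=\SD(f(x),\nu)$. The hypothesis says that $\E[d_U]\leq\delta$. Draw $y^*$ from $\nu$ and an independent $\theta$ uniformly from $[0,1]$, and set
\[
B=\{x\colon k_x(y^*)<\theta\}.
\]
The distribution of $y^*$ restricted to the event $x\notin B$ has density $\min\{k_x,1\}$. Hence $\Pr[x\in B]=d_x$ and $\E[\mu(B)]\leq\delta$. Let $f'(x)$ have density $(k_x-1)_+/d_x$, choosing it arbitrarily if $d_x=0$. The resulting value has density $\min\{k_x,1\}+(k_x-1)_+=k_x$.
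\end{proof}

Apply the lemma independently at each gate $u$ of $W(C)$, obtaining $\omega_u=(y_u^*,B_u)$ and $f'_u$. Say that $u$ is \emph{hit} if $X_u\in B_u$. By Lemma \ref{lem:count}, hits are rare.

We cannot simply probe wherever a hit occurs. Hits at different gates are correlated, and the correlation depends on $v$. For example, the probability that both shares of a value avoid their sets depends on that value. So even the absence of hits carries information. We remove this dependence in two steps, first in the links and then in the blocks.

Fix the sets $B_u$ for now. For a given link, define
\[
a(t)=\sum_{\text{row gates }u}\Pr[u\text{ is hit}\mid t,z],\qquad
b(z)=\sum_{\text{column gates }u}\Pr[u\text{ is hit}\mid t,z].
\]
By Lemma \ref{lem:link}, the first sum depends only on $t$ and the second only on $z$. This lets us cover all hits in the link by two \emph{flags}, one at each end.

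\begin{lemma}\label{lem:flags}
Given $t$ and $z$, let $\alpha$ and $\beta$ be independent bits with
\[
\Pr[\alpha=1]=\min\{1,2a(t)\},\qquad\Pr[\beta=1]=\min\{1,2b(z)\}.
\]
The matrix $M$ can be sampled from $(t,z,\alpha,\beta)$ so that it has its correct distribution given $(t,z)$, and so that no gate of the link is hit when $\alpha=\beta=0$.
\end{lemma}

\begin{proof}
Write $a=a(t)$, $b=b(z)$, and $\lambda=\Pr[\alpha=\beta=0]=(1-2a)_+(1-2b)_+$. Let $Q$ be the distribution of $M$ given $(t,z)$. If $\lambda=0$, sample $M$ from $Q$. Otherwise $a,b<1/2$, and the union bound gives
\[
\lambda\leq1-2\max\{a,b\}\leq1-a-b\leq\Pr_{M\sim Q}[\text{no gate of the link is hit}].
\]
Let $Q_0$ be $Q$ conditioned on no gate being hit. The inequality shows that $\lambda Q_0\leq Q$ pointwise. Sample $M$ from $Q_0$ if $\alpha=\beta=0$, and from $(Q-\lambda Q_0)/(1-\lambda)$ otherwise. The mixture of the two cases is $Q$.
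\end{proof}

Give the flag $\alpha$ to the node that the edge leaves, and $\beta$ to the node that it enters. The \emph{extended state} $\hat Z_h$ consists of $Z_h$ and the flags of $h$. Call $h$ \emph{marked} if one of its flags is $1$ or a gate of its block is hit. Whether $h$ is marked is determined by $\hat Z_h$.

\begin{lemma}\label{lem:marks}
Fix $v$ and all the sets $B_u$. The execution of $W(C)$ can be sampled together with the flags so that:
\begin{enumerate}
\item The extended states are independent, and the distribution of $\hat Z_h$ depends on $v$ only through the operand of $h$.
\item Given the extended states, the matrices are independent, and each is sampled from the extended states at the two ends of its edge.
\item Every hit lies in the block of a marked node, or in a link with a marked end.
\item For each gate $g$ of $C$, the probability that its cluster contains a marked node is at most
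\[
r_g=\min\Big\{1,\ 2\sum_{u\in R_g}\kappa_u\,\mu(B_u)\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Sample the states as in Lemma \ref{lem:structure}, and then apply Lemma \ref{lem:flags} independently to each link. This produces the correct execution. The flags are independent given the states, and the bias of each flag is a function of the state of its own node. This proves (1). Parts (2) and (3) follow from Lemma \ref{lem:flags}.

For (4), average over the states. We have $\Pr[\alpha=1]\leq2\E[a(t)]$, which is twice the sum of the probabilities that the row gates of the link are hit. The same holds for $\beta$ and the column gates. So the probability that $h$ is marked is at most $2\sum_u\Pr[X_u\in B_u\mid v]$, where $u$ ranges over the region of $h$. Sum over the cluster and apply Lemma \ref{lem:count}.
\end{proof}

The marks are independent, but their probabilities still depend on $v$. The bound $r_g$ does not, and so padding will remove the remaining dependence.

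\begin{proof}[Proof of Theorem \ref{thm:gate}]
Let $\rho=124\delta$. If $\rho\geq1$, the simulator knows all of $v$ and can sample the leakage directly. So assume $\rho<1$.

Let $\omega=(\omega_u)_u$. Each $r_g$ is a function of $(\omega_u)_{u\in R_g}$, and $\E[r_g]\leq2\cdot62\cdot\delta=\rho$ by Lemmas \ref{lem:count} and \ref{lem:canonical}. Choose a constant $c_g\in[0,1]$ so that
\[
s_g=r_g+c_g(1-r_g)
\]
has expectation exactly $\rho$. Nothing so far depends on $v$.

Now fix $v$ and generate the real leakage as follows. Draw $\omega$. Sample the extended states and the matrices by Lemma \ref{lem:marks}. At each gate $u$, output $f'_u(X_u)$ if $u$ is hit and $y_u^*$ otherwise. The execution has its correct distribution for every $\omega$, so it is independent of $\omega$. By Lemma \ref{lem:canonical}, the output is distributed as the noisy leakage given $v$.

We add a set $A$ of gates of $C$ to this experiment. Given $\omega$, and independently for each $g$, use Fact \ref{fact:pad} to enlarge the event ``the cluster of $g$ contains a marked node'' to an event of probability exactly $s_g$. Put $g$ in $A$ if the enlarged event occurs. The experiment has three properties.
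\begin{enumerate}
\item[(i)] Given $\omega$, the events $g\in A$ are independent and have probabilities $s_g$. So the joint distribution of $(\omega,A)$ does not depend on $v$. Since the sets $R_g$ are disjoint, averaging over $\omega$ shows that $A$ contains each gate independently with probability $\rho$.
\item[(ii)] Given $(\omega,A)$, the extended states of different clusters are independent. If $g\in A$, the distribution on its cluster depends on $v$ only through the operand of $g$. If $g\notin A$, then by Fact \ref{fact:pad} we are conditioning on none of the nodes in its cluster being marked. These nodes therefore remain independent, and each $\hat Z_h$ has its original distribution conditioned on $h$ being unmarked.
\item[(iii)] Call a block \emph{active} if it lies in the cluster of a gate in $A$, and call a link \emph{active} if one of its ends does. Every hit lies in an active block or link.
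\end{enumerate}

The simulator receives from $\rho$-gate probing a set $A$ and the operands of the gates in $A$. It proceeds as follows.
\begin{enumerate}
\item Sample $\omega$ from its conditional distribution given $A$.
\item For each $g\in A$, sample the extended states in its cluster, conditioned on $g\in A$.
\item For each other node $h$ that is adjacent to one of these clusters, sample $\hat Z_h$ conditioned on $h$ being unmarked.
\item Sample the matrix of each active link from the extended states at its ends.
\item At each gate $u$ of an active block or link, compute $X_u$, and output $f'_u(X_u)$ or $y_u^*$ according to whether $X_u\in B_u$. At every other gate $u$, output $y_u^*$.
\end{enumerate}

By (i), the set $A$ has the same distribution as in the real experiment, and Step 1 needs no knowledge of $v$. By (ii) and Fact \ref{fact:relay}, Steps 2 and 3 need only the operands that the simulator received, and they sample from the correct joint conditional distribution. Step 4 is correct by part (2) of Lemma \ref{lem:marks}, since the padding coins are independent of the matrices given $\omega$. By (iii), the gates whose operands were not sampled are not hit, so the real experiment also outputs $y_u^*$ at those gates. The simulated and real outputs are therefore identically distributed.
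\end{proof}

\section{Amplification of the Reduction}

Theorem \ref{thm:wire} follows from Theorem \ref{thm:gate} and two further lemmas. The first says that an application of $W$ squares the probing rate, up to a constant. The second passes from gates to wires.

\begin{lemma}\label{lem:square}
For every circuit $C$, $\rho$-gate probing on $W(C)$ can be simulated from $457\rho^2$-gate probing on $C$.
\end{lemma}

\begin{lemma}\label{lem:wires}
For every circuit $C$, $\rho$-gate probing on $C$ can be simulated from $2\sqrt{\rho}$-wire probing on $C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:square}]
We may assume $457\rho^2<1$. Let $P$ be the set of probed gates of $W(C)$. Call a gate $g$ of $C$ \emph{heavy} if some region in its cluster contains at least two gates of $P$. These events are independent, and by Lemma \ref{lem:count} each has probability at most
\[
\left(\binom{24}{2}+\binom{14}{2}+2\binom{10}{2}\right)\rho^2=457\rho^2.
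\]
By padding, the heavy gates are contained in a set $A$ that includes each gate independently with probability $457\rho^2$. The pair $(P,A)$ is independent of the execution. So the simulator, given $A$ and the operands of its gates, can begin by sampling $P$ conditioned on $A$. It remains to sample the operands of the gates in $P$, for which we use Lemma \ref{lem:structure}.

Call a node \emph{open} if it belongs or is adjacent to the cluster of a gate in $A$. By Fact \ref{fact:relay}, the simulator can sample the state of every open node. If a link has an end in the cluster of a gate in $A$, then both of its ends are open, and the simulator can sample its whole matrix.

Consider any other link. The regions at its two ends contain at most one probe each, so at most one row gate and at most one column gate are probed. By Lemma \ref{lem:link}, their operands can be sampled knowing only the term $t_i$ of the probed row, if there is one, and the share $z_j$ of the probed column, if there is one.

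Finally, let $h$ be a node that is not open. All of its links are of the second kind, and its region contains at most one probe. So we need at most one of the following from $Z_h$: the operand of one gate in its block, one of its terms, or one of its incoming shares. Each of these is a function of at most one share from each sharing in $Z_h$. Those shares are uniform, independent of each other, and independent of all other states, for every $v$. The simulator samples them uniformly, and then completes the probed rows and columns as above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wires}]
We may assume $2\sqrt{\rho}<1$. Suppose that the operand of $g$ consists of $n_g\in\{1,2\}$ wires. For each such wire $e$, toss an independent coin $\xi_{g,e}$ that shows heads with probability $\rho^{1/n_g}\leq\sqrt{\rho}$. Let $A$ be the set of gates all of whose coins show heads. Then $A$ contains each gate independently with probability $\rho$.

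Select a wire if one of its coins shows heads. Each wire has at most two coins, so wires are selected independently with probability at most $2\sqrt{\rho}$. Pad the selection to a set $P$ that contains each wire independently with probability exactly $2\sqrt{\rho}$. The operand wires of every gate in $A$ lie in $P$. Given $P$ and the values on its wires, the simulator samples $A$ conditioned on $P$ and outputs $A$ with its operands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wire}]
Apply Theorem \ref{thm:gate} to the circuit $W^{j-1}(C)$. It reduces the noisy leakage to gate probing on that circuit at rate $\rho_1=124\delta$. Each of $j-1$ applications of Lemma \ref{lem:square} removes one more layer and replaces $\rho_i$ by $\rho_{i+1}=457\rho_i^2$. Since $457\rho_{i+1}=(457\rho_i)^2$ and $457\cdot124=56668$, we obtain the stated formula for $\rho_j$. Lemma \ref{lem:wires} then gives the claim about wire probing.

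For part (1), we have $2\sqrt{\rho_2}=248\sqrt{457}\,\delta\leq5400\delta$. For part (2), Pinsker's inequality shows that each function is $\delta$-noisy with $\delta^2=\eta/2$, and so
\[
2\sqrt{\rho_3}=2\cdot457^{3/2}\cdot124^2\cdot\delta^2=457^{3/2}\cdot124^2\cdot\eta\leq2^{28}\eta.\qedhere
\]
\end{proof}

\section{Necessity of a Compiler}

The compiler refreshes every share after a bounded number of uses. Without such refreshing, an adversary can spread a search for one value over the many wires that carry it.

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
Let $\ell=\lceil4/\delta\rceil$. Encode a secret $s\in\F$ as $n\geq2$ random elements, uniform subject to having sum $s$. The circuit carries each element from an input gate to an output gate along its own path of $\ell$ wires, joined by identity gates. Every wire is uniform on $\F$.

Any $n-1$ of the elements are independent of $s$. So $p$-wire probing reveals nothing unless it meets every path, which happens with probability $(1-(1-p)^\ell)^n$. This is at most $\epsilon$ for large enough $n$.

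Since $q\geq\ell$, we can partition $\F$ into sets $B_1,\ldots,B_\ell$ of density at most $2/\ell$. Let the $i$th wire of every path leak $f_i(x)$, where $f_i(x)=x$ if $x\in B_i$ and $f_i(x)=\bot$ otherwise. The distance $\SD(f_i(x),f_i(U))$ equals $\mu(B_i)$ if $x\notin B_i$, and is at most $1$ if $x\in B_i$. Its average is at most $2\mu(B_i)\leq\delta$, so $f_i$ is $\delta$-noisy. On each path exactly one wire reveals its value, and the sum of these values is $s$.
\end{proof}

\end{document}
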